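\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\W}{\Omega}
\newcommand{\mT}{\mathcal T}
\newcommand{\mF}{\mathcal F}
\newcommand{\mE}{\mathcal E}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\one}{\mathbf 1}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{proB}{Proposition B}
\numberwithin{equation}{section}

\begin{document}

\title[Measures dominated by capacity]
{A short solution of the Monge-Amp\`ere equation for measures dominated by capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benelkourchi, Guedj and Zeriahi proved that a finite measure dominated by capacity on a bounded hyperconvex domain has a unique Monge-Amp\`ere potential in Cegrell's class $\mF$, and they estimated the capacity of its sublevel sets. We give a short proof of this theorem, existence and uniqueness included. Ekeland's principle, applied on a space of continuous functions, yields bounded functions which solve the equation up to a small error in total variation. All estimates are then made on these bounded functions.
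\end{abstract}

\maketitle

\noindent 2020 Mathematics Subject Classification: {\it 32W20, 32U05, 32U15}.

\section{Introduction}

U.~Cegrell \cite{Ce1,Ce2} extended the Monge-Amp\`ere operator $\MA(u):=(dd^cu)^n$ to several cones of unbounded plurisubharmonic (psh) functions on a bounded hyperconvex domain $\W\subset\C^n$. S.~Benelkourchi, V.~Guedj and A.~Zeriahi \cite{BGZ} placed these cones in a scale indexed by weights. We keep their notation.
\begin{itemize}
\item $\mT(\W)$ consists of the {\it test functions}: bounded psh functions which tend to $0$ at $\partial\W$ and have finite Monge-Amp\`ere mass.
\item $\mF(\W)$ consists of the psh functions which are decreasing limits of test functions $u_j$ with $\sup_j\int_\W\MA(u_j)<+\infty$. The functions which agree near each point with a member of $\mF(\W)$ form the class $DMA(\W)$.
\item For a nondecreasing weight $\chi\le0$, the class $\mE_\chi(\W)$ is defined like $\mF(\W)$, with the condition $\sup_j\int_\W(-\chi)\circ u_j\,\MA(u_j)<+\infty$.
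\end{itemize}
The Monge-Amp\`ere capacity of a Borel set $B\subset\W$ is
$$
\Capa(B):=\sup\Big\{\int_B\MA(v)\ ;\ v\in PSH(\W),\ -1\le v\le0\Big\}.
$$

Fix a finite positive Borel measure $\mu$ on $\W$ and a nonincreasing function $\e:[0,+\infty[\,\to[0,+\infty[$. Set $F_\e(0):=0$, $F_\e(x):=x[\e(-\ln x/n)]^n$ for $0<x\le1$, and
$$
H(x):=e\int_0^x\e(t)\,dt+e\,\e(0)+\mu(\W)^{1/n},\qquad x\ge0.
$$
Our purpose is to give a simple proof of the following result, which is Theorem C of \cite{BGZ}, with the constants of \cite[Theorem 5.1]{BGZ}.

\begin{thmA}
Assume that $\mu(K)\le F_\e(\Capa(K))$ for every compact set $K\subset\W$ of capacity at most $1$. Then exactly one function $\f\in\mF(\W)$ satisfies $\MA(\f)=\mu$. One has
\begin{equation}\label{main}
\Capa(\f<-s)\le\exp(-nH^{-1}(s))\quad\text{for all }s>0,
\end{equation}
and $\f\in\mE_\chi(\W)$ for the weight $-\chi(-t)=\exp(nH^{-1}(t)/2)$.
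\end{thmA}

Here $H^{-1}(s):=\sup\{x\ge0\,;\,H(x)\le s\}$, with $\sup\emptyset=-\infty$. Thus \eqref{main} is void for $s<H(0)$. A restriction of this kind is implicit in \cite{BGZ}: if $\mu\neq0$, the left-hand side tends to $\Capa(\W)=+\infty$ as $s\to0$.

The proof in \cite{BGZ} takes $\f$ from Cegrell's existence theorem \cite{Ce2}. That theorem rests on S.~Ko\l odziej's subsolution theorem \cite{K1} and on a decomposition of measures derived from Rainwater's lemma \cite{Ce1}. Comparison principles and capacity inequalities for unbounded functions are then developed in order to estimate $\f$. The variational method of \cite{BBGZ} and \cite{ACC} (see also \cite{BLSZ}) offers another route to existence, through an exact minimizer in a class of finite energy. It requires compactness and semicontinuity results in that class, and a derivative formula for envelopes at a minimizer which may be unbounded and discontinuous.

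All of this can be avoided by first solving the equation only approximately.

\begin{proB}
Assume that $\mu\le A\,\Capa$ for some $A>0$. For every $\delta>0$ there is $u\in\mT(\W)$ such that $\MA(u)-\mu$ has total variation at most $\delta$.
\end{proB}

This statement could be deduced from the theorems just mentioned. The point is that it has a direct proof, given in {\it section 3}. We apply Ekeland's principle to a functional on a space of {\it continuous} functions. No minimizer is needed, and the error is measured in the dual norm, which is the total variation. Such an error survives taking suprema, so the approximate solutions can be made to decrease. Their limit solves the equation by the very definition of $\MA$ on $\mF(\W)$, and it inherits their capacity estimates.

The background is listed in {\it section 2}. The only solvability result behind it is that of the homogeneous Dirichlet problem in a ball. Uniqueness is prepared in {\it section 4} by a lemma which also gives the other main theorem of \cite{BGZ}, on canonical approximants. Theorem A is proved in {\it section 5}.

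Several ideas are borrowed. Composing the energy with an envelope goes back to Alexandrov, and to \cite{BB,BBGZ} in the complex setting. The convexity argument for \eqref{key} is that of \cite{LN}. Approximating a linear form in norm by subgradients of a convex function is the idea of Bishop-Phelps and Br\o ndsted-Rockafellar \cite{BR}. The induction on levels in section 5 is Ko\l odziej's \cite{K2}, as adapted in \cite{BGZ}. What we believe to be new is the use of Ekeland's principle to construct the solution, and the resulting reduction of the estimates to bounded functions.

\section{Test functions}

We write $\|\nu\|$ for the total variation of a measure $\nu$, and we fix $\rho\in\mT(\W)$ with $\rho<0$. We use the following classical facts, in which $u,v$ are bounded psh functions on $\W$. For (a)--(d), see \cite{BT1,BT2} or \cite{GZ}.

\begin{itemize}
\item[(a)] $\MA$ is weakly continuous along uniformly bounded sequences which converge uniformly or increase almost everywhere.

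\item[(b)] $\MA(\max(u,v))\ge\one_{\{u\ge v\}}\MA(u)+\one_{\{u<v\}}\MA(v)$, with equality on $\{u\ne v\}$.

\item[(c)] If $\liminf_{z\to\partial\W}(u-v)\ge0$, then $\int_{\{u<v\}}\MA(v)\le\int_{\{u<v\}}\MA(u)$. In particular, if $u\in\mT(\W)$ and $u\le v\le0$, then $v\in\mT(\W)$ and $\|\MA(v)\|\le\|\MA(u)\|$ (compare $v$ with $\lambda u$ and let $\lambda\downarrow1$).

\item[(d)] If $f$ is bounded and continuous, then $Pf:=\sup\{v\in PSH(\W)\,;\,v\le f\}$ is psh, and $\MA(Pf)$ is carried by $\{Pf=f\}$.

\item[(e)] The energy $I(u):=\frac1{n+1}\int_\W(-u)\MA(u)$ satisfies
$$
I(u)-I(v)\le\int_\W(v-u)\,\MA(u),\qquad u,v\in\mT(\W).
$$
This is a rearrangement of $\int_\W(-v)\MA(u)\le I(v)+nI(u)$, which follows by Young's inequality from the H\"older inequality
$\int_\W(-v)\MA(u)\le(n+1)I(v)^{\frac1{n+1}}I(u)^{\frac n{n+1}}$ of \cite[Theorem 3.4]{P}.

\item[(f)] If $u_j\in\mT(\W)$ decreases to $\psi\in\mF(\W)$, then $\MA(u_j)\to\MA(\psi)$ weakly. This is the definition of $\MA(\psi)$. Moreover $\int_\W h\,\MA(u_j)\to\int_\W h\,\MA(\psi)$ for every bounded psh function $h\le0$ \cite[Proposition 5.1]{Ce2}.
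\end{itemize}
Facts (e) and (f) come from integration by parts. Recall also that $\Capa$ is continuous along increasing unions, vanishes on pluripolar sets, is small on small balls around a given point, and dominates a positive multiple of Lebesgue measure.

The next inequalities are standard (compare \cite{K2,X}). We need them for test functions only.

\begin{lem}\label{cap}
For $u,w\in\mT(\W)$, $s\ge0$ and $t>0$,
\begin{align}
t^n\Capa(u<-s-t)&\le\MA(u)(u<-s),\label{c1}\\
t^n\Capa(u<w-t)&\le\|\MA(u)-\MA(w)\|,\label{c2}\\
\MA(u)(u\le-t)&\le t^n\Capa(u\le-t).\label{c3}
\end{align}
\end{lem}

\begin{proof}
Let $w$ be either a test function or the constant $-s$, and let $v$ be psh with $-1\le v\le0$. The set $U:=\{u<w+tv\}$ lies between $\{u<w-t\}$ and $\{u<w\}$. By (c),
$$
t^n\MA(v)(U)+\MA(w)(U)\le\MA(w+tv)(U)\le\MA(u)(U).
$$
Taking the supremum over $v$ gives \eqref{c1} and \eqref{c2}.

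The measures $\MA(u)$ and $\MA(\max(u,-t))$ agree on $\{u>-t\}$ by (b), and they have the same mass by Stokes' theorem. They thus give the same mass to $\{u\le-t\}$. This proves \eqref{c3}, as $-1\le\max(u,-t)/t\le0$.
\end{proof}

\section{Approximate solutions}

Ekeland's principle \cite{E} reads as follows. {\it If $X$ is a Banach space, $\Phi:X\to\R$ is lower semicontinuous and bounded below, and $\delta>0$, then some $f\in X$ satisfies $\Phi(g)\ge\Phi(f)-\delta\|g-f\|$ for all $g\in X$.}

\begin{proof}[Proof of Proposition B]
Choose an open set $D\Subset\W$ with $\mu(\W\setminus D)\le\delta$. Let $X$ be the space of continuous functions on $\W$ which vanish outside $D$, with the supremum norm.

If $f\in X$, then $C\rho\le Pf\le0$ for $C$ large, the second inequality being the maximum principle. Hence $Pf\in\mT(\W)$. Either $Pf\equiv0$ or $Pf<0$ everywhere, so $\MA(Pf)$ is carried by $D$, by (d). Note also that $|Pf-Pg|\le\|f-g\|_\infty$. We set
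$$
\Phi(f):=I(Pf)+\int_\W f\,d\mu,\qquad f\in X.
$$

\noindent{\it The basic inequality.} Let $f,g\in X$. We have $Pf\le f$ everywhere, and $Pg=g$ almost everywhere for $\MA(Pg)$. Thus (e) gives $I(Pg)-I(Pf)\le\int_\W(f-g)\MA(Pg)$, that is,
\begin{equation}\label{key}
\Phi(g)-\Phi(f)\le\int_\W(g-f)\,\big(d\mu-\MA(Pg)\big).
\end{equation}
Fixing $g$ and letting $f\to g$, we see that $\Phi$ is lower semicontinuous.

\vskip.1cm
\noindent{\it The lower bound.} Set $u=Pf$ and $a=(2A(n+1))^{1/n}$. By \eqref{c1} with $s=t$, we have $\mu(u<-2t)\le Aa^{-n}\MA(u)(u<-t)$ for $t\ge a$. Therefore
$$
\int_\W(-u)\,d\mu=2\int_0^{+\infty}\mu(u<-2t)\,dt\le2a\mu(\W)+I(u).
$$
Since $f\ge u$, it follows that $\Phi(f)\ge-2a\mu(\W)$.

\vskip.1cm
\noindent{\it Conclusion.} Let $f$ be given by Ekeland's principle. For $h\in X$ and $t>0$, inequality \eqref{key} with $g=f+th$ yields
$$
-\delta\|h\|_\infty\le\int_\W h\,\big(d\mu-\MA(P(f+th))\big).
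$$
As $t\to0$, $P(f+th)$ converges uniformly to $Pf$. Using (a), and replacing $h$ by $\pm h$, we get
$$
\Big|\int_\W h\,\big(d\mu-\MA(Pf)\big)\Big|\le\delta\|h\|_\infty\quad\text{for all }h\in X.
$$
So $\mu-\MA(Pf)$ has total variation at most $\delta$ on $D$. Outside $D$ it equals $\mu$. Hence $\|\mu-\MA(Pf)\|\le2\delta$, and $\delta$ was arbitrary.
\end{proof}

The usual device of upper envelopes makes the approximation monotone.

\begin{cor}\label{dec}
If $\mu\le A\,\Capa$, there is a decreasing sequence $\f_j\in\mT(\W)$ with $\|\MA(\f_j)-\mu\|\to0$.
\end{cor}

\begin{proof}
Choose $u_k\in\mT(\W)$ with $\|\MA(u_k)-\mu\|\le2^{-k}$, and set
$$
\f_j:=\Big(\sup_{k\ge j}u_k\Big)^*,\qquad \eta_j:=\sum_{k\ge j}|\MA(u_k)-\mu|.
$$
The sequence $\f_j$ decreases, and $\|\eta_j\|\le2^{1-j}$. Since $u_j\le\f_j\le0$, (c) shows that $\f_j\in\mT(\W)$ and $\|\MA(\f_j)\|\le\mu(\W)+2^{-j}$.

The inequality $\MA(\cdot)\ge\mu-\eta_j$ holds for each $u_k$ with $k\ge j$. It passes to finite maxima by (b), and then to $\f_j$ by (a). Thus $\MA(\f_j)-\mu+\eta_j$ is a positive measure, of mass at most $3\cdot2^{-j}$. Hence $\|\MA(\f_j)-\mu\|\le5\cdot2^{-j}$.
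\end{proof}

\section{Truncations}

The following lemma is needed only for uniqueness. It is a case of \cite[Theorem 2.2]{BGZ} (see also \cite{NP}). The idea of testing against a weight which vanishes on the truncated part comes from \cite{BGZ}.

\begin{lem}\label{trunc}
Let $\psi\in\mF(\W)$ and $v\in\mT(\W)$, $v<0$. Then $\MA(\max(\psi,v))$ coincides with $\MA(\psi)$ on $U:=\{\psi>v\}$, and its total mass is at most that of $\MA(\psi)$.
\end{lem}

\begin{proof}
The test functions $\psi_l:=\max(\psi,lv)$, $l\ge1$, decrease to $\psi$. By (c), and (f) with $h=-1$, their masses increase to $\|\MA(\psi)\|$. This is the second assertion.

Since $\psi_1=\max(\psi_l,v)$ and $U=\{\psi_l>v\}$, (b) shows that $\sigma:=\one_U\MA(\psi_l)$ does not depend on $l$. Hence $\MA(\psi)\ge\sigma$. The function $\psi_1-v$ is positive on $U$ and zero elsewhere, and (f) gives
$$
\int_\W(\psi_1-v)\,\MA(\psi)=\lim_{l\to\infty}\int_\W(\psi_1-v)\,\MA(\psi_l)=\int_\W(\psi_1-v)\,d\sigma.
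$$
So the positive measure $\MA(\psi)-\sigma$ does not charge $U$.
\end{proof}

We recover in passing \cite[Theorem A]{BGZ}.

\begin{cor}
If $u\in DMA(\W)$ and $B\subset\{u>-\infty\}$ is a Borel set, then
$$
\int_B\MA(u)=\lim_{j\to\infty}\int_{B\cap\{u>-j\}}\MA(\max(u,-j)).
$$
\end{cor}

\begin{proof}
Each point has a neighborhood $V\Subset\W$ on which $u$ agrees with some $\psi\in\mF(\W)$. For $k$ large, the test function $v=\max(k\rho,-j)$ equals $-j$ on $V$. The lemma thus gives $\MA(u)=\MA(\max(u,-j))$ on $\{u>-j\}$, and the sets $B\cap\{u>-j\}$ increase to $B$.
\end{proof}

\section{Measures dominated by capacity}

\begin{proof}[Proof of Theorem A]
As $F_\e$ is nondecreasing and $\mu$ is inner regular, the hypothesis gives, for Borel sets $B$ and $x\ge0$,
\begin{equation}\label{dom}
\Capa(B)\le e^{-nx}\ \Longrightarrow\ \mu(B)\le e^{-nx}\e(x)^n.
\end{equation}
In particular $\mu\le A\,\Capa$ for any $A>\max(\e(0)^n,\mu(\W))$.

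\vskip.1cm
\noindent{\it Existence.} Take $\f_j$ as in Corollary \ref{dec} and set $\f:=\lim\f_j$. For $s\ge0$ and $t>0$, \eqref{c1} gives
$$
t^n\Capa(\f_j<-s-t)\le\mu(\f<-s)+\|\MA(\f_j)-\mu\|.
$$
Letting $j\to\infty$, we obtain
\begin{equation}\label{step}
t^n\Capa(\f<-s-t)\le\mu(\f<-s).
\end{equation}
Taking $s=0$ and $t$ large shows that $\f\not\equiv-\infty$. Thus $\f\in\mF(\W)$, and $\MA(\f)=\lim\MA(\f_j)=\mu$.

\vskip.1cm
\noindent{\it Uniqueness.} Let $\psi\in\mF(\W)$ be another solution, and set $\psi_j:=\max(\psi,j\rho)$. By Lemma \ref{trunc},
$$
\|\MA(\psi_j)-\mu\|\le2\mu(\psi\le j\rho)\longrightarrow2\mu(\psi=-\infty)=0.
$$
Hence \eqref{c2} gives $\Capa(|\f_j-\psi_j|>t)\to0$ for every $t>0$. So $\f=\psi$ almost everywhere, and therefore everywhere.

\vskip.1cm
\noindent{\it The capacity estimate.} If $\mu=0$, then $\f=0$ and nothing remains to be proved. Assume $\mu\ne0$. Then $\e>0$, for otherwise $\mu$ would vanish on small balls by \eqref{dom}. Set $s_0:=\mu(\W)^{1/n}$ and $s_{k+1}:=s_k+e\,\e(k)$. We claim that
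\begin{equation}\label{levels}
\Capa(\f<-s_k)\le e^{-nk}\quad\text{for all }k\ge0.
\end{equation}
For $k=0$ this is \eqref{step} with $s=0$ and $t=s_0$. If it holds for $k$, then \eqref{step} and \eqref{dom} give
$$
(e\,\e(k))^n\,\Capa(\f<-s_{k+1})\le\mu(\f<-s_k)\le e^{-nk}\e(k)^n,
$$
which is the claim for $k+1$.

Since $\e$ is nonincreasing, $s_{k+1}\le H(k)$. If $H(x)\le s$ and $k$ is the integer part of $x$, we infer $\Capa(\f<-s)\le e^{-n(k+1)}\le e^{-nx}$. This proves \eqref{main}.

\vskip.1cm
\noindent{\it The weighted energy.} As $\f_j\ge\f$ and $H(k)>s_k$, \eqref{c3} and \eqref{levels} give
$$
\MA(\f_j)(\f_j\le-H(k))\le H(k)^ne^{-nk}.
$$
Moreover $-\chi(-t)\le1+\sum_{k\ge0}e^{n(k+1)/2}\one_{\{t\ge H(k)\}}$ for all $t\ge0$, including those where $H^{-1}(t)=+\infty$. Therefore
$$
\int_\W(-\chi)\circ\f_j\,\MA(\f_j)\le\|\MA(\f_j)\|+e^{n/2}\sum_{k\ge0}H(k)^ne^{-nk/2}.
$$
The series converges because $H(k)\le H(0)+e\,\e(0)k$. The right-hand side is thus bounded in $j$, and $\f\in\mE_\chi(\W)$.
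\end{proof}

If $\int_0^{+\infty}\e(t)\,dt<+\infty$, the open set $\{\f<-H(+\infty)\}$ has zero capacity, so it is empty. This is Ko\l odziej's uniform bound \cite{K2}.

\begin{thebibliography}{BBGZ}

\bibitem[ACC]{ACC} P.~\AA hag, U.~Cegrell, R.~Czy\.z: On Dirichlet's principle and problem. Math. Scand. 110 (2012), 235--250.

\bibitem[BLSZ]{BLSZ} P.~Badiane, C.~H.~Lu, S.~Sambou, A.~Zeriahi: Complex Monge-Amp\`ere equations with boundary values: a variational approach. arXiv:2610.13478.

\bibitem[BT 1]{BT1} E.~Bedford, B.~A.~Taylor: A new capacity for plurisubharmonic functions. Acta Math. 149 (1982), 1--40.

\bibitem[BT 2]{BT2} E.~Bedford, B.~A.~Taylor: Fine topology, \v Silov boundary, and $(dd^c)^n$. J. Funct. Anal. 72 (1987), 225--251.

\bibitem[BGZ]{BGZ} S.~Benelkourchi, V.~Guedj, A.~Zeriahi: Plurisubharmonic functions with weak singularities. arXiv:0802.3265.

\bibitem[BB]{BB} R.~Berman, S.~Boucksom: Growth of balls of holomorphic sections and energy at equilibrium. Invent. Math. 181 (2010), 337--394.

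\bibitem[BBGZ]{BBGZ} R.~Berman, S.~Boucksom, V.~Guedj, A.~Zeriahi: A variational approach to complex Monge-Amp\`ere equations. Publ. Math. IH\'ES 117 (2013), 179--245.

\bibitem[BR]{BR} A.~Br\o ndsted, R.~T.~Rockafellar: On the subdifferentiability of convex functions. Proc. Amer. Math. Soc. 16 (1965), 605--611.

\bibitem[Ce 1]{Ce1} U.~Cegrell: Pluricomplex energy. Acta Math. 180 (1998), 187--217.

\bibitem[Ce 2]{Ce2} U.~Cegrell: The general definition of the complex Monge-Amp\`ere operator. Ann. Inst. Fourier 54 (2004), 159--179.

\bibitem[E]{E} I.~Ekeland: On the variational principle. J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem[GZ]{GZ} V.~Guedj, A.~Zeriahi: Degenerate complex Monge-Amp\`ere equations. EMS Tracts in Mathematics 26, 2017.

\bibitem[K 1]{K1} S.~Ko\l odziej: The range of the complex Monge-Amp\`ere operator, II. Indiana Univ. Math. J. 44 (1995), 765--782.

\bibitem[K 2]{K2} S.~Ko\l odziej: The complex Monge-Amp\`ere equation. Acta Math. 180 (1998), 69--117.

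\bibitem[LN]{LN} C.~H.~Lu, V.-D.~Nguyen: Degenerate complex Hessian equations on compact K\"ahler manifolds. Indiana Univ. Math. J. 64 (2015), 1721--1745.

\bibitem[NP]{NP} V.~K.~Nguyen, H.~H.~Pham: A comparison principle for the complex Monge-Amp\`ere operator in Cegrell's classes and applications. Trans. Amer. Math. Soc. 361 (2009), 5539--5554.

\bibitem[P]{P} L.~Persson: A Dirichlet principle for the complex Monge-Amp\`ere operator. Ark. Mat. 37 (1999), 345--356.

\bibitem[X]{X} Y.~Xing: Continuity of the complex Monge-Amp\`ere operator. Proc. Amer. Math. Soc. 124 (1996), 457--467.

\end{thebibliography}

\end{document}
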